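\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\title[Hearing the dimension of a two-step nilmanifold]{An arithmetic approach to hearing the dimension of a two-step sub-Riemannian nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\rad}{\mathfrak{k}}
\newcommand{\ldef}{\coloneqq}
\DeclareMathOperator{\re}{Re}

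\begin{document}

\begin{abstract}
Bauer, Furutani, Iwasaki, and Laaroussi found two-step nilmanifolds of different dimensions whose sub-Laplacians have the same heat invariants. We prove that the full spectrum determines the dimension, and even the spectrum of the base torus, whenever the horizontal subspace is rational or the group is nonsingular. Nothing is assumed about the metric, and the comparison is with all two-step nilmanifolds. The method is to apply to the eigenvalues a derivation of the real field that does not annihilate $\pi$. The base torus is then recovered, one eigenspace at a time, by means of an independence property of theta series.
\end{abstract}
\maketitle

\section{Introduction}

By Weyl's law, the Laplace spectrum of a closed Riemannian manifold determines its dimension. When M\'etivier~\cite{metivier} carried the law over to sub-Laplacians, the exponent turned out to be a different number, namely the Hausdorff dimension $Q$ of the Carnot-Carath\'eodory metric. For a closed equiregular sub-Riemannian manifold, the number of eigenvalues below $\lambda$ is asymptotic to a positive multiple of $\lambda^{Q/2}$ (see also Colin de Verdi\`ere, Hillairet, and Tr\'elat~\cite[Thm.~I]{cht}). This article asks whether the \emph{topological} dimension can also be heard in the basic compact examples, the two-step nilmanifolds.

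Heat invariants cannot decide the matter. On such a manifold the heat trace equals $ct^{-Q/2}$ up to an error that vanishes to infinite order at $t=0$ (Bauer, Furutani, and Iwasaki~\cite{bfi}; Fischer~\cite{fischer}). Bauer, Furutani, Iwasaki, and Laaroussi~\cite[\S~8]{bfil} exhibited two nilmanifolds of different dimensions that share both $c$ and $Q$. They also pointed out that in some cases the dimension can be recovered from the full spectrum \cite[Rmk.~8.2]{bfil}, and they left the general case open. We shall show that it can be recovered for every two-step group and every metric, provided that the horizontal subspace is rational with respect to the lattice. For nonsingular groups even this proviso is unnecessary.

The ingredients have a history. The spectrum of a Riemannian Heisenberg manifold was computed by Gordon and Wilson~\cite{gw}, and that of a general Riemannian two-step nilmanifold by Pesce~\cite{pesce}. The transcendence of $\pi$ has been used before to compare the eigenvalues of explicitly given nilmanifolds, for instance by Gornet~\cite{gornet}. The device of applying a discontinuous additive map of $\R$ to geometric quantities goes back to Dehn~\cite{dehn}, and the mean value argument in Section~\ref{sec:theta} is Bohr's~\cite{bohr}.

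Let us fix the setting before describing the proof. Let $G$ be a connected, simply connected Lie group whose Lie algebra $\g$ has the property that $\z\ldef[\g,\g]$ is central. Let $\Gamma$ be a lattice in $G$. Let $\h$ be a linear complement of $\z$ in $\g$, called the \emph{horizontal subspace}, and endow it with an inner product. By a \emph{two-step nilmanifold} we always mean a quotient $M=\Gamma\backslash G$ together with these data. The case $\z=0$ of flat tori is allowed. The \emph{spectrum} of $M$ is the spectrum, with multiplicities, of the sub-Laplacian
\[ \mathcal{L}=-\sum_i X_i^2, \]
where $\{X_i\}$ is an orthonormal basis for $\h$, acting by left-invariant vector fields. The manifold $M$ fibers over its \emph{base torus}
\[ T_M\ldef \Gamma[G,G]\backslash G, \]
which inherits a flat metric from $\h\cong\g/\z$. The Hausdorff dimension of $M$ is
\begin{equation}
 Q=\dim\h+2\dim\z=2\dim M-\dim T_M. \label{eq:hausdorff}
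\end{equation}
So hearing $\dim M$ amounts to hearing $\dim T_M$.

Our result (Theorem~\ref{thm:main}) gives more than that. \emph{Suppose that $\h$ is spanned by elements of $\log\Gamma$, or that $\g$ is nonsingular. If $M'$ is any two-step nilmanifold isospectral to $M$, then $T_{M'}$ is isospectral to $T_M$, and $\dim M'=\dim M$.} The first hypothesis can be relaxed: it suffices that $\h$ be defined over a field over which $\pi$ is transcendental. We have not been able to remove it altogether. For a singular group with a given lattice, a null set of horizontal subspaces therefore remains untreated.

The argument runs as follows. Each eigenvalue of $\mathcal{L}$ has the form
\[ \lambda=L+|\xi|^2, \]
where $L$ is an energy level of a harmonic oscillator and $\xi$ ranges over a translate of a lattice in a subspace of $\g/\z$. The eigenvalues of $T_M$ are those with $L=0$. The formula for $L$ carries one factor of $\pi$, and the formula for $|\xi|^2$ carries two. For a general metric this does not separate the eigenvalues of $T_M$ from the others, since the metric may itself involve $\pi$. However, there is a derivation $\partial$ of the field $\R$ with $\partial\pi=\pi$, and the planar point set $\{(\lambda,\partial\lambda)\}$ is obviously determined by the spectrum. Under our hypotheses there is a symmetric endomorphism $S$ of $\g/\z$ such that
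\[ \partial|\xi|^2=\langle S\xi,\xi\rangle, \qquad \partial L\le (r-1)L, \]
where $r$ is the largest eigenvalue of $S$. The missing factor of $\pi$ has thus become a gap between two slopes. All the points lie on or below the line of slope $r$, and only finitely many oscillator levels contribute within a bounded distance of that line. In such a strip the spectrum is a finite sum of theta series. These can be sorted by rank, and the eigenspace of $S$ for $r$ can be split off. We then repeat the argument with the next eigenvalue of $S$, until only the base torus is left.

Section~\ref{sec:spectrum} records the spectrum of $\mathcal{L}$ in a form suited to our purpose. Section~\ref{sec:derivative} computes the derivatives of the eigenvalues and proves the independence property of theta series. Section~\ref{sec:main} carries out the induction and deduces the theorem.

\section{The Sub-Laplacian and the Orbit Method}\label{sec:spectrum}

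We write $\ab\ldef\g/\z$, and we let
\[ \sigma\colon\ab\to\g \]
be the linear section of the projection $\g\to\ab$ whose image is $\h$. We use $\sigma$ to transfer the inner product $\langle\ {,}\ \rangle$ from $\h$ to $\ab$.

The $\Q$-span of $\log\Gamma$ is a rational form of the Lie algebra $\g$, and $\z$ is a rational subspace. The set $\Lambda_\z\ldef\z\cap\log\Gamma$ is a lattice in $\z$, and the image $\Lambda_\ab$ of $\log\Gamma$ is a lattice in $\ab$ (see Corwin and Greenleaf~\cite[Ch.~5]{cg}). The word ``rational'' will always refer to these structures. We say that $\h$ is \emph{defined over} a subfield $\K$ of $\R$ if the matrix of $\sigma$ with respect to rational bases has entries in $\K$. A horizontal subspace spanned by elements of $\log\Gamma$ is defined over $\Q$.

Each $\nu\in\z^*$ defines an alternating form on $\ab$ by
\[ \omega_\nu(X,Y)=\nu([\sigma X,\sigma Y]). \]
Let $\rad_\nu\subset\ab$ be its radical, and let $\g_\nu\subset\g$ be the preimage of $\rad_\nu$. Because $\z=[\g,\g]$, the linear map $\nu\mapsto\omega_\nu$ is injective. In particular,
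\begin{equation}
 \rad_\nu=\ab \quad\Longleftrightarrow\quad \nu=0. \label{eq:fullradical}
\end{equation}
The Lie algebra $\g$ is called \emph{nonsingular} if $\rad_\nu=0$ for all $\nu\ne0$. The Heisenberg algebras, and more generally the algebras of Heisenberg type, are examples. If $\nu$ belongs to the dual lattice $\Lambda_\z^*$, then $\omega_\nu$ is integral on $\Lambda_\ab$, so $\rad_\nu$ is rational. In that case we let $m_\nu$ be the absolute value of the Pfaffian of $\omega_\nu$ on the lattice $\Lambda_\ab/(\Lambda_\ab\cap\rad_\nu)$. It is a positive integer, and $m_0=1$.

The coadjoint orbit of a functional on $\g$ whose restriction to $\z$ is $\nu$ consists of all the functionals that agree with it on $\g_\nu$. So, by Kirillov's theory \cite[Ch.~2]{cg}, the irreducible unitary representations $\varrho_{\nu,\ell}$ of $G$ are parametrized by the pairs consisting of $\nu\in\z^*$ and an extension $\ell\in\g_\nu^*$ of $\nu$. Each $X\in\g_\nu$ acts in $\varrho_{\nu,\ell}$ as the scalar $2\pi i\ell(X)$. We need the multiplicity formula of Howe~\cite{howe} and Richardson~\cite{richardson}, which for two-step groups takes the following form (Pesce~\cite{pesce}).

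\begin{prop}\label{prop:mult}
The representation $\varrho_{\nu,\ell}$ occurs in $L^2(\Gamma\backslash G)$ if and only if $\ell(\g_\nu\cap\log\Gamma)\subset\Z$. In that case $\nu\in\Lambda_\z^*$, and the multiplicity is $m_\nu$.
\end{prop}

Let us make the condition explicit. Fix $\nu\in\Lambda_\z^*$. Choose a basis $K_1,\dotsc,K_k$ for the lattice $\Lambda_\ab\cap\rad_\nu$, and choose $\gamma_1,\dotsc,\gamma_k\in\Gamma$ such that $\log\gamma_j$ projects to $K_j$. The group $\Gamma\cap\exp\g_\nu$ is generated by the $\gamma_j$ and $\exp\Lambda_\z$. Since $\nu$ vanishes on $[\g_\nu,\g_\nu]$, the map $\ell\circ\log$ is a homomorphism from $\exp\g_\nu$ to $\R$. Hence $\varrho_{\nu,\ell}$ occurs if and only if the numbers $\ell(\log\gamma_j)$ are integers, and these integers can be prescribed freely. We record $\ell$ by the vector $\xi\in\rad_\nu$ that satisfies $\langle\xi,K\rangle=2\pi\ell(\sigma K)$ for all $K\in\rad_\nu$. The vectors that arise in this way form the set
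\begin{equation}
 \Xi_\nu\ldef\bigl\{\xi\in\rad_\nu : \langle\xi,K_j\rangle\in 2\pi\nu(\sigma K_j-\log\gamma_j)+2\pi\Z \text{ for all } j\bigr\}. \label{eq:xi}
\end{equation}
It is a translate of a lattice of full rank in $\rad_\nu$, and this lattice depends on $\nu$ only through $\rad_\nu$.

\begin{notation}
Let $P_1,Q_1,\dotsc,P_q,Q_q$ be an orthonormal basis for $\rad_\nu^\perp$ in which $\omega_\nu$ is block diagonal, with
\[ \mu_j\ldef\omega_\nu(P_j,Q_j)>0. \]
For a $q$-tuple $l$ of non-negative integers we put
\[ L(\nu,l)\ldef 2\pi\sum_{j=1}^q(2l_j+1)\mu_j. \]
When $\nu=0$ there is only the empty tuple, and $L=0$. A \emph{mode} of $M$ is a triple $(\nu,l,\xi)$ with $\nu\in\Lambda_\z^*$, with $l$ as above, and with $\xi\in\Xi_\nu$. Its \emph{weight} is $m_\nu$.
\end{notation}

\begin{prop}\label{prop:spectrum}
The spectrum of $M$ consists of the numbers
\[ \lambda=L(\nu,l)+|\xi|^2, \]
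one for each mode, counted according to the weight. The modes with $\nu=0$ give the spectrum of $T_M$. For every constant $C$ there are only finitely many pairs $(\nu,l)$ with $L(\nu,l)\le C$.
\end{prop}
\begin{proof}
Complete $P_1,\dotsc,Q_q$ to an orthonormal basis for $\ab$ by adding one for $\rad_\nu$. The horizontal lifts of the added vectors act in $\varrho_{\nu,\ell}$ as scalars, and they contribute $|\xi|^2$ to $\mathcal{L}$. The operators representing $\sigma P_j$ and $\sigma Q_j$ have commutator $2\pi i\mu_j$. By the Stone-von Neumann theorem, they contribute a sum of $q$ harmonic oscillators, whose eigenvalues are the numbers $L(\nu,l)$, one for each $l$. The first assertion now follows from Proposition~\ref{prop:mult}. The second holds because $\Xi_0$ is $2\pi$ times the dual lattice of $\Lambda_\ab$. For the third, note that $\max_j\mu_j$ is the operator norm of $\omega_\nu$, which is a norm on $\z^*$.
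\end{proof}

\begin{rmk}
Oscillator levels can imitate a flat torus closely. Let $\g$ be the Heisenberg algebra with $[X,Y]=4Z$, and let $\Gamma$ be generated by $\exp X$, $\exp Y$, and $\exp Z$. Let $\h$ be spanned by $X$ and $Y$, taken to be orthogonal and of squared length $8\pi$. Identifying $\Lambda_\z^*$ with $\Z$, we have $L(\nu,l)=|\nu|(2l+1)$ and $m_\nu=4|\nu|$ for $\nu\ne0$. So each odd positive integer $n$ is an eigenvalue of multiplicity $8\sum_{d\mid n}d$. By Jacobi's four-square theorem, this is also its multiplicity on the four-dimensional torus $\R^4/2\pi\Z^4$.

In this example the eigenvalues $\frac{\pi}{2}(a^2+b^2)$ of the base torus are easy to pick out. But if we multiply the inner product by $\pi/2$, they become integers. On the product of the two nilmanifolds, an integer eigenvalue may come from the base torus, from an oscillator, or from both.
\end{rmk}

\section{Differentiating the Spectrum}\label{sec:derivative}

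This section supplies the two tools for the induction. The first is a formula for the effect of a derivation on the eigenvalues. The second is a statement about theta series that does not involve nilmanifolds at all.

\subsection{Derivations of the Real Field}

A \emph{derivation} of $\R$ is an additive map $\partial\colon\R\to\R$ that satisfies the Leibniz rule. It is automatically $\Q$-linear. Suppose that $\pi$ is transcendental over a subfield $\K$ of $\R$. Then there is a derivation with
\begin{equation}
 \partial\pi=\pi \label{eq:dpi}
\end{equation}
that vanishes on $\K$. To construct it, include $\pi$ in a transcendence basis for $\R$ over $\K$, and take $\pi$ times the partial derivative with respect to $\pi$. This extends uniquely through the remaining algebraic extension (Lang~\cite[Ch.~VIII, \S~5]{lang}). By Lindemann's theorem we may always take $\K=\Q$.

\emph{From now on, $\partial$ is a derivation that satisfies Equation~\eqref{eq:dpi}.} We extend it to $\C$ by $\partial i=0$. It acts entrywise on vectors, linear maps, and bilinear forms written in rational bases, and the result does not depend on the choice of these bases.

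Let $g$ denote the inner product on $\ab$, regarded as a bilinear form. We define a symmetric endomorphism $S$ of $\ab$ by
\begin{equation}
 \langle SX,Y\rangle=2\langle X,Y\rangle-(\partial g)(X,Y). \label{eq:S}
\end{equation}
We also put $D\ldef\partial\sigma$. The projection $\g\to\ab$ is rational, and its composition with $\sigma$ is the identity, so $D$ is a linear map from $\ab$ to $\z$.

\subsection{The Derivative of an Eigenvalue}

\begin{lem}\label{lem:derivative}
Let $(\nu,l,\xi)$ be a mode. Then
\begin{equation}
 \partial|\xi|^2=\langle S\xi,\xi\rangle+4\pi\,\nu(D\xi). \label{eq:dxi}
\end{equation}
Moreover, there are unit vectors $v_j$ in the complexification of $\rad_\nu^\perp$ such that
\begin{equation}
 \partial L(\nu,l)=2\pi\sum_{j=1}^q(2l_j+1)\mu_j\bigl(\langle Sv_j,v_j\rangle-1\bigr), \label{eq:dL}
\end{equation}
where the inner product has been extended as a Hermitian form.
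\end{lem}
\begin{proof}
We use the rational basis $K_1,\dotsc,K_k$ for $\rad_\nu$. Let $B$ be its Gram matrix, let $x$ be the coordinate vector of $\xi$, and put $b=Bx$, so that $b_j=\langle\xi,K_j\rangle$. The functional $\nu$ and the vectors $K_j$ and $\log\gamma_j$ are rational. So Equations~\eqref{eq:xi} and \eqref{eq:dpi} give
\[ \partial b_j=b_j+2\pi\,\nu(DK_j). \]
Since $|\xi|^2=b^{T}B^{-1}b$, we have
\[ \partial|\xi|^2=2x^T\partial b-x^T(\partial B)x=2|\xi|^2+4\pi\,\nu(D\xi)-(\partial g)(\xi,\xi). \]
This is Equation~\eqref{eq:dxi}.

Next, let $\Omega$ and $g$ be the matrices of $\omega_\nu$ and of the inner product in a rational basis for $\ab$. The matrix $\Omega$ is rational and skew-symmetric. For $\mu=\mu_j$ there is a complex unit vector $v$ with
\[ \Omega v=i\mu\, gv. \]
As $\mu\neq0$, the vector $v$ is orthogonal to $\rad_\nu$. Applying $\partial$, we get
\[ (\Omega-i\mu g)\,\partial v=i(\partial\mu)gv+i\mu(\partial g)v. \]
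The matrix $\Omega-i\mu g$ is skew-Hermitian and annihilates $v$. So multiplication by $v^*$ kills the left-hand side, and we find
\[ \partial\mu=-\mu\,v^*(\partial g)v=\mu\bigl(\langle Sv,v\rangle-2\bigr). \]
Therefore $\partial(2\pi\mu)=2\pi\mu(\langle Sv,v\rangle-1)$, and Equation~\eqref{eq:dL} follows.
\end{proof}

We say that $M$ is \emph{tame} for $\partial$ if the last term of Equation~\eqref{eq:dxi} is always absent, that is, if
\[ \nu(D\rad_\nu)=0\quad\text{for every }\nu\in\Lambda_\z^*. \]
This property can be read off from the spectrum. That is why our theorem needs a hypothesis on only one of the two manifolds.

\begin{lem}\label{lem:tame}
The nilmanifold $M$ is tame for $\partial$ if and only if there is a constant $C$ such that $|\partial\lambda|\le C\lambda$ for every eigenvalue $\lambda$ of $M$.
\end{lem}
\begin{proof}
If $M$ is tame, Lemma~\ref{lem:derivative} gives the inequality with $C=\|S\|+1$. Otherwise there are $\nu\in\Lambda_\z^*$ and $K\in\rad_\nu$ with $\nu(DK)\ne0$. The sets $\Xi_{n^2\nu}$, for $n=1,2,\dotsc$, are translates of one and the same lattice in $\rad_\nu$. So we can choose $\xi_n\in\Xi_{n^2\nu}$ with $\xi_n=nK+O(1)$. Let $\lambda_n$ be the eigenvalue of the mode $(n^2\nu,0,\xi_n)$. Then $\lambda_n=O(n^2)$, whereas Lemma~\ref{lem:derivative} gives
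\[ \partial\lambda_n=4\pi n^3\nu(DK)+O(n^2). \qedhere \]
\end{proof}

\subsection{An Independence Property of Theta Series}\label{sec:theta}

Let $\mathcal{A}$ denote the space of series
\[ f(w)=\sum_\alpha c_\alpha e^{-\alpha w} \]
that converge absolutely for $\re w>0$, where $\alpha$ runs over a countable set of distinct non-negative real numbers. We do not require the set of exponents to be discrete. Fractional powers of $w$ are taken with the principal branch.

\begin{lem}\label{lem:bohr}
Let $f_1,\dotsc,f_n\in\mathcal{A}$, and let $\kappa_1>\dotsb>\kappa_n$ be real numbers. Suppose that
\[ \sum_{k=1}^n w^{\kappa_k}f_k(w)=o(|w|^{\kappa_n}) \]
for $w=1+iT$ and $T\to\infty$. Then all the coefficients of all the $f_k$ are zero.
\end{lem}
\begin{proof}
Each $f_k$ is bounded on the line $\re w=1$. Dividing by $w^{\kappa_1}$, we see that $f_1(1+iT)\to0$. By absolute convergence, the coefficients of $f_1$ satisfy
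\[ c_\alpha e^{-\alpha}=\lim_{T\to\infty}\frac1T\int_0^T f_1(1+is)e^{i\alpha s}\,ds, \]
so they vanish. Now repeat the argument for $f_2$, and so on.
\end{proof}

By a \emph{theta datum} we mean the following: an orthogonal direct sum $E\oplus Y$ of finite-dimensional Euclidean spaces, a translate $\Xi$ of a lattice of full rank in $E\oplus Y$, a compactly supported smooth function $h$ on $Y$, and a real smooth function $\phi$ on $Y$. We call $\dim E$ its \emph{rank}. The subspaces $E$ and $Y$ need not be spanned by lattice vectors, and either of them may be zero.

\begin{prop}\label{prop:theta}
Let $(E_j\oplus Y_j,\Xi_j,h_j,\phi_j)$ be a finite family of theta data, of ranks $u_j$. Suppose that
\begin{equation}
 \sum_j\sum_{(\eta,y)\in\Xi_j}h_j(y)\,e^{-z(|\eta|^2+\phi_j(y))}=0 \label{eq:thetarelation}
\end{equation}
whenever $\re z>0$. Then, for every integer $u$ and all real numbers $\alpha$ and $\beta$,
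\[ \sum_{j\,:\,u_j=u}\ \sum_{\substack{(\eta,y)\in\Xi_j\\ |\eta|^2=\alpha,\ \phi_j(y)=\beta}}h_j(y)=0. \]
\end{prop}
\begin{rmk}
The hypothesis involves only the sum $|\eta|^2+\phi_j(y)$. The conclusion is that the cancellation respects the rank and each of the two summands separately. No Diophantine condition on the position of $E_j$ is needed.
\end{rmk}
\begin{proof}
For an integer $m\ge0$ put
\[ \Theta_{j,m}(z)\ldef\sum_{(\eta,y)\in\Xi_j}h_j(y)\phi_j(y)^m e^{-z|\eta|^2}. \]
This series belongs to $\mathcal{A}$. Let $\Lambda_j^*$ be the dual of the lattice underlying $\Xi_j$. For any compactly supported smooth function $f$ on $Y_j$ and for $\re w>0$, the Poisson summation formula gives
\begin{equation}
 \sum_{(\eta,y)\in\Xi_j}f(y)e^{-|\eta|^2/w}
 =w^{u_j/2}\sum_{(\eta^*,y^*)\in\Lambda_j^*}c_j(\eta^*,y^*)\hat f(y^*)\,e^{-\pi^2|\eta^*|^2w}, \label{eq:poisson}
\end{equation}
where the factors $c_j$ have constant modulus and depend neither on $f$ nor on $w$. Since $\hat f$ decays rapidly, the last series belongs to $\mathcal{A}$. Thus
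\begin{equation}
 \Theta_{j,m}(1/w)=w^{u_j/2}\Psi_{j,m}(w)\quad\text{with }\Psi_{j,m}\in\mathcal{A}. \label{eq:inversion}
\end{equation}

We now put $z=1/w$ in Equation~\eqref{eq:thetarelation}, where $w=1+iT$. Note that $\re z>0$ and $|z|\le1$. For a positive integer $n$, write
\[ e^{-z\phi_j(y)}=\sum_{m<n}\frac{(-z\phi_j(y))^m}{m!}+z^nR_j(z,y). \]
For $|z|\le1$, the functions $h_jR_j(z,\cdot)$ have a fixed compact support, and each of their derivatives is bounded uniformly in $z$. So their Fourier transforms decay rapidly, uniformly in $z$. As $\re w=1$, Equation~\eqref{eq:poisson} shows that the remainder contributes $O(|w|^{u_j/2-n})$. Writing $\bar u=\max_ju_j$, we obtain
\begin{equation}
 \sum_j\sum_{m<n}\frac{(-1)^m}{m!}\,w^{u_j/2-m}\,\Psi_{j,m}(w)=O(|w|^{\bar u/2-n}). \label{eq:expansion}
\end{equation}

Fix $\kappa\in\frac12\Z$, and choose $n$ with $\bar u/2-n<\kappa$. Every pair $(j,m)$ with $u_j/2-m\ge\kappa$ occurs on the left-hand side of Equation~\eqref{eq:expansion}. The other pairs contribute $o(|w|^\kappa)$, and so does the right-hand side. By Lemma~\ref{lem:bohr},
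\[ \sum_{(j,m)\,:\,u_j/2-m=\kappa}\frac{(-1)^m}{m!}\Psi_{j,m}(w)=0 \]
on the whole right half-plane. Put $\Theta^{(u)}_m\ldef\sum_{j\,:\,u_j=u}\Theta_{j,m}$. By Equation~\eqref{eq:inversion}, the last identity says that
\[ \sum_{(u,m)\,:\,u/2-m=\kappa}\frac{(-1)^m}{m!}\,z^{u/2}\,\Theta^{(u)}_m(z)=0 \]
for $\re z>0$. Each $u$ occurs here at most once. So we may apply Lemma~\ref{lem:bohr} a second time, now in the variable $z$. As $\kappa$ was arbitrary, all the coefficients of every $\Theta^{(u)}_m$ vanish. In other words,
\[ \sum_{j\,:\,u_j=u}\ \sum_{\substack{(\eta,y)\in\Xi_j\\ |\eta|^2=\alpha}}h_j(y)\phi_j(y)^m=0 \]
for all $u$, $\alpha$, and $m$. For fixed $u$ and $\alpha$, only finitely many of the points in this sum have $h_j(y)\ne0$. By polynomial interpolation we may therefore replace $\phi_j(y)^m$ by the indicator function of the condition $\phi_j(y)=\beta$.
\end{proof}

\section{The Dimension Theorem}\label{sec:main}

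Let $M$ and $M'$ be two-step nilmanifolds that are tame for the same derivation $\partial$. Objects that belong to $M'$ carry a prime. We do not assume that $M$ and $M'$ have the same dimension.

\begin{notation}
Let $r_1>\dotsb>r_p$ be the numbers that are eigenvalues of $S$ or of $S'$. Put
\[ U_i\ldef\ker(S-r_i),\qquad F_i\ldef U_1\oplus\dotsb\oplus U_i, \]
so that $F_0=0$ and $F_p=\ab$. Some of the $U_i$ may be zero. For $\xi\in\ab$, we write $\xi_i$ and $\xi_{>i}$ for the orthogonal projections of $\xi$ onto $U_i$ and $F_i^\perp$, respectively. For $0\le i\le p$, let $\Sigma_i$ be the multiset in $\R^{i+2}$ to which each mode $(\nu,l,\xi)$ with $F_i\subset\rad_\nu$ contributes $m_\nu$ copies of the point
\begin{equation}
 \bigl(|\xi_1|^2,\dotsc,|\xi_i|^2,\ L+|\xi_{>i}|^2,\ \partial L+\langle S\xi_{>i},\xi_{>i}\rangle\bigr), \label{eq:sigma}
\end{equation}
where $L=L(\nu,l)$. The multisets $\Sigma_i'$ are defined in the same way.
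\end{notation}

The first $i+1$ coordinates of the point~\eqref{eq:sigma} add up to the eigenvalue of the mode, so $\Sigma_i$ is locally finite. By Lemma~\ref{lem:derivative} and tameness,
\begin{equation}
 \Sigma_0=\{(\lambda,\partial\lambda):\lambda\text{ is an eigenvalue of }M\}, \label{eq:sigmazero}
\end{equation}
counted with multiplicities. At the other end, by~\eqref{eq:fullradical}, only the modes of the base torus contribute to $\Sigma_p$. The following proposition leads from the one end to the other.

\begin{prop}\label{prop:step}
Let $1\le i\le p$. If $\Sigma_{i-1}=\Sigma_{i-1}'$, then $\dim U_i=\dim U_i'$ and $\Sigma_i=\Sigma_i'$.
\end{prop}
\begin{proof}
Write $r=r_i$ and $F=F_{i-1}$. We consider only the modes that contribute to $\Sigma_{i-1}$, that is, those with $F\subset\rad_\nu$. For such $\nu$ there is an orthogonal decomposition
\[ \rad_\nu=F\oplus E_\nu\oplus W_\nu,\qquad E_\nu\ldef U_i\cap\rad_\nu, \]
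and we write $\xi=\xi_F+\xi_E+\xi_W$ accordingly. On $F^\perp$ the operator $r-S$ is non-negative, with kernel $U_i$. Hence its quadratic form is positive definite on $W_\nu$. The vectors $v_j$ of Lemma~\ref{lem:derivative} are orthogonal to $\rad_\nu$, and thus to $F$. So $\langle Sv_j,v_j\rangle\le r$, and Equation~\eqref{eq:dL} gives
\begin{equation}
 rL-\partial L\ge L. \label{eq:gap}
\end{equation}

Denote a point of $\Sigma_{i-1}$ by $(x,a,b)$, where $x\in\R^{i-1}$, and put $\tau=ra-b$. For the point that comes from the mode $(\nu,l,\xi)$ we have
\begin{equation}
\begin{aligned}
 a&=|\xi_E|^2+\phi,\qquad\text{where }\phi\ldef L+|\xi_W|^2,\\
 \tau&=(rL-\partial L)+\langle(r-S)\xi_W,\xi_W\rangle.
\end{aligned}\label{eq:atau}
\end{equation}
Observe that $x$, $\phi$, and $\tau$ do not depend on $\xi_E$.

Let $\chi$ be a compactly supported smooth function on $\R^{i-1}\times\R$, and consider
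\begin{equation}
 \sum_{(x,a,b)\in\Sigma_{i-1}}\chi(x,ra-b)\,e^{-za} \label{eq:strip}
\end{equation}
for $\re z>0$. By \eqref{eq:gap} and \eqref{eq:atau} we have $\tau\ge L$. So, by the last assertion of Proposition~\ref{prop:spectrum}, only finitely many pairs $(\nu,l)$ contribute to this sum. The contribution of one such pair is the series attached to the theta datum with
\[ E=E_\nu,\qquad Y=F\oplus W_\nu,\qquad \Xi=\Xi_\nu,\qquad h=m_\nu\,\chi(x,\tau), \]
and with $\phi$ as in \eqref{eq:atau}. The function $h$ has compact support in $Y$, because $x$ controls $\xi_F$ and $\tau$ controls $\xi_W$.

All of this applies to $M'$ as well, and by hypothesis the two sums~\eqref{eq:strip} are equal. Their difference is a relation of the form~\eqref{eq:thetarelation}. Proposition~\ref{prop:theta} now shows that, for all $u$, $\alpha$, and $\beta$, the sum of $m_\nu\chi(x,\tau)$ over the modes with
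\[ F\subset\rad_\nu,\qquad\dim E_\nu=u,\qquad|\xi_E|^2=\alpha,\qquad\phi=\beta \]
is the same for $M$ and for $M'$.

Let $\Sigma^{(u)}$ be the locally finite multiset to which each mode with $F\subset\rad_\nu$ and $\dim E_\nu=u$ contributes $m_\nu$ copies of the point
\[ \bigl(x,\ |\xi_E|^2,\ \phi,\ r\phi-\tau\bigr)
 =\bigl(x,\ |\xi_E|^2,\ L+|\xi_W|^2,\ \partial L+\langle S\xi_W,\xi_W\rangle\bigr). \]
Since $\chi$ was arbitrary, we have shown that $\Sigma^{(u)}=\Sigma'^{(u)}$ for every $u$. The multiset $\Sigma^{(u)}$ is empty for $u>\dim U_i$. It is not empty for $u=\dim U_i$, because the modes with $\nu=0$ contribute to it. Therefore $\dim U_i=\dim U_i'$. For this value of $u$, the contributing modes are exactly those with $F_i\subset\rad_\nu$, and for them $\xi_E=\xi_i$ and $\xi_W=\xi_{>i}$. So $\Sigma^{(u)}=\Sigma_i$, and likewise $\Sigma'^{(u)}=\Sigma_i'$.
\end{proof}

It remains only to choose the derivation.

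\begin{thm}[Audibility of the Dimension]\label{thm:main}
Let $M=\Gamma\backslash G$ be a two-step nilmanifold, with an arbitrary inner product on its horizontal subspace $\h$. Assume that at least one of the following conditions holds:
\begin{enumerate}
\item[(a)] The subspace $\h$ is rational or, more generally, is defined over a subfield of $\R$ over which $\pi$ is transcendental.
\item[(b)] The Lie algebra $\g$ is nonsingular or, more generally, $\omega_\nu$ is nondegenerate for every nonzero $\nu\in\Lambda_\z^*$.
\end{enumerate}
Let $M'$ be any two-step nilmanifold whose sub-Laplacian has the same spectrum as that of $M$. Then the flat tori $T_M$ and $T_{M'}$ are isospectral, and
\[ \dim M'=\dim M. \]
\end{thm}
\begin{rmk}
\begin{enumerate}
\item It follows that the rank of the horizontal distribution, which is also the first Betti number, is the same for $M$ and $M'$. Taking $M$ to be a torus, we see that no flat torus is isospectral to a non-abelian two-step nilmanifold.

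\item The theorem says nothing when (a) and (b) both fail for both manifolds. For given $G$ and $\Gamma$, condition (a) can fail only if the entries of $\sigma$ and the number $\pi$ satisfy a nontrivial polynomial equation over $\Q$. This confines $\sigma$ to a countable union of proper algebraic subsets of the affine space of sections. For such $\sigma$ the last term of Equation~\eqref{eq:dxi} may survive, and then the strips used above can meet infinitely many oscillator levels. We do not know whether the conclusion still holds in that case.
\end{enumerate}
\end{rmk}
\begin{proof}
In case (a), let $\K$ be a field as in the hypothesis, and choose a derivation $\partial$ that vanishes on $\K$ and satisfies $\partial\pi=\pi$. Then $D=0$, so $M$ is tame for $\partial$. In case (b), choose any derivation with $\partial\pi=\pi$. For each $\nu\in\Lambda_\z^*$ we have either $\nu=0$ or $\rad_\nu=0$, so $M$ is tame again. In both cases Lemma~\ref{lem:tame} shows that $M'$ is tame for $\partial$ too.

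By Equation~\eqref{eq:sigmazero} we have $\Sigma_0=\Sigma_0'$. Applying Proposition~\ref{prop:step} for $i=1,\dotsc,p$ in turn, we obtain $\Sigma_p=\Sigma_p'$ and
\[ \dim T_M=\sum_{i=1}^p\dim U_i=\sum_{i=1}^p\dim U_i'=\dim T_{M'}. \]
The modes that contribute to $\Sigma_p$ are those with $\nu=0$. So adding up the first $p+1$ coordinates maps $\Sigma_p$ onto the spectrum of $T_M$, with multiplicities. The same holds for $M'$. Hence the base tori are isospectral.

Finally, by M\'etivier's form of Weyl's law, $M$ and $M'$ have the same Hausdorff dimension $Q$. Equation~\eqref{eq:hausdorff} then gives
\[ \dim M=\tfrac12(Q+\dim T_M)=\tfrac12(Q+\dim T_{M'})=\dim M'. \qedhere \]
\end{proof}

\end{document}
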